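# The degrees of freedom regions of two-user MIMO networks with full-duplex receiver cooperation and no CSIT, for all numbers of antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-user MIMO broadcast and interference channels are studied under i.i.d. Rayleigh fading, with no channel state information at the transmitters (CSIT) and with receivers that cooperate in band through full-duplex radios. Vaze and Varanasi found the degrees of freedom (DoF) regions when the two receivers have equally many antennas, and left the general case open. Here the DoF regions of both channels are determined for all numbers of antennas. The number of antennas with which each receiver transmits may also be arbitrary. Cooperation never yields more than delayed CSIT, and it yields exactly as much when each receiver can transmit with as many antennas as the other receives with. The converse rests on new outer-bounds that account for the rank of the cooperative links. A single three-phase scheme meets them in every case.

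**Index Terms.** Broadcast channel, degrees of freedom, full-duplex, interference alignment, interference channel, MIMO, receiver cooperation.

## I. Introduction

Without CSIT, the DoF regions of the two-user MIMO broadcast channel (BC) and interference channel (IC) under isotropic fading are attained by time sharing and receiver processing alone [2]–[4]. Maddah-Ali and Tse [5] showed that even completely outdated CSIT can do better, and the delayed-CSIT regions of both channels are known for all numbers of antennas [6], [7]. Receiver cooperation has mostly been studied with perfect CSIT. In that setting in-band cooperation does not increase the DoF [8], while cooperation over a separate backhaul is treated in [9].

Vaze and Varanasi [1] discovered that in-band receiver cooperation does increase the DoF when there is no CSIT. In their retro-cooperative interference alignment (RCIA) schemes, the receivers exchange signals that they overheard earlier. For receivers with $N_1=N_2$ antennas, they proved that this achieves exactly the delayed-CSIT region. For $N_1\ne N_2$, they treated one small class of ICs and gave outer-bounds derived from channels with Shannon feedback [10]. They suspected that those bounds are loose and posed the general case as an open problem. We know of no later progress on it.

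This paper solves that problem for both channels (Theorems 1 and 2). We allow receiver $i$ to transmit with any number $L_i\ge0$ of antennas. The model of [1] is the case $L_i=N_i$, for which Corollary 2 describes the regions by explicit inequalities. For example, in that model the BC with $N_1\ge N_2$ and at least $N_1+N_2$ transmit antennas has sum-DoF

$$N_1+\frac{N_2\,(2N_2-N_1)^+}{N_1+2N_2}.$$

This is strictly below the delayed-CSIT value whenever $N_1>N_2$. Our results also show that the formula of [1, Theorem 6], for its class of ICs with unequal receivers, holds only on part of that class (Remark 2).

A converse based on feedback cannot see that a transmitter without CSIT is unable to resend what a receiver overheard. We instead attach to each code three concave functions, which record the entropy seen by $k$ fictitious antennas that hear only the transmitters. Tangent lines to these functions give the outer-bound, and their slopes turn out to be the phase lengths of an optimal scheme.

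Several ingredients come from earlier work. The symmetry among receive antennas and the projection that localizes interference are used in [3], [4], [7], [11]. Lemma 1 is a Gaussian relative of the aligned image sets bound [12] and the least alignment lemma [13], and its proof uses a kernel like those in the theory of dimension profiles [14]. The scheme builds on the phases of [5] and [1], on classical relaying [15], and on block-Markov forwarding of quantized signals as in [16].

Section II defines the models and Section III states the results. Section IV proves the outer-bounds, Section V proves achievability, and Section VI proves the corollaries. Section VII concludes.

## II. Models of Broadcast and Interference Channels with Receiver Cooperation

Throughout, $\{i,j\}=\{1,2\}$. Receiver R$i$ receives with $N_i\ge1$ antennas and transmits with $L_i\ge0$ antennas. Without loss of generality, $N_1\ge N_2$.

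### A. The MIMO IC

Transmitter T$i$ has $M_i$ antennas and a message $\mathcal M_i$ for R$i$. The two messages are independent and uniform. Let $X(t)$ be the vector obtained by stacking the inputs $X_1(t)$ and $X_2(t)$. Then

$$Y_i(t)=H_i(t)X(t)+G_{ij}(t)X_{Rj}(t)+Z_i(t),$$

where $X_{Rj}(t)\in\mathbb C^{L_j}$ is the signal sent by R$j$. The entries of all channel matrices and noise vectors are i.i.d. $\mathcal{CN}(0,1)$, also across time. Each terminal has average power at most $P$.

The input $X_i(t)$ is a function of $\mathcal M_i$ only. As in [1], R$i$ knows $H_1$, $H_2$ and $G_{ij}$, but not its outgoing link $G_{ji}$. Its signal $X_{Ri}(t)$ is a function of its outputs and channel knowledge up to time $t-1$.

The DoF region $\mathbf D$ is the closure of the set of limits $\lim_{P\to\infty}(R_1(P),R_2(P))/\log P$ of achievable rate pairs. We write

$$N=N_1+N_2,\qquad m_i=\min(M_i,N),\qquad l_j=\min(L_j,N_i),\qquad s=d_1+d_2,\qquad \bar\sigma=1-\sigma .$$

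Thus $l_j$ is almost surely the rank of the link out of R$j$.

### B. The MIMO BC

The BC is defined in the same way, except that $X(t)\in\mathbb C^M$ is the input of one transmitter and is a function of both messages. For the BC we set $M_1=M_2=M$ in all formulas.

## III. Main Results

### A. The DoF Regions

**Definition 1.** $\mathbf P$ is the set of pairs $(d_1,d_2)$ with $0\le d_i\le M_i$ for which there exist $\sigma_1,\sigma_2\in[0,1]$ such that, for $i=1,2$,

$$d_j\le\bar\sigma_iN_j, \tag{A$i$}$$

$$s\le\bar\sigma_iN_j+\sigma_i\max(m_i,N_j), \tag{B$i$}$$

$$s\le\bar\sigma_iN_j+\sigma_iN_i+(1-\sigma_1-\sigma_2)\,l_j, \tag{C$i$}$$

and, if $M_2<N_2$, also

$$d_2\le\bar\sigma_1(M_2+l_1), \tag{E1}$$

$$s+d_2\le\bar\sigma_1(N_2+M_2)+\sigma_1N, \tag{E2}$$

$$s+d_2\le\bar\sigma_1(N_2+M_2+l_2)+\sigma_1N_1. \tag{E3}$$

The set $\mathbf P$ is a projection of a polytope, and hence a closed convex polygon. One may think of $\sigma_i$ as the fraction of time during which T$i$ sends more streams than R$j$ can resolve.

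**Theorem 1 (The IC).** *For all $M_1,M_2,N_1,N_2,L_1,L_2$ with $N_1\ge N_2$, the DoF region of the IC with receiver cooperation and no CSIT is $\mathbf P$.*

**Theorem 2 (The BC).** *For all $M,N_1,N_2,L_1,L_2$ with $N_1\ge N_2$, the DoF region of the BC with receiver cooperation and no CSIT is $\{d_1,d_2\ge0,\ s\le M\}$ if $M\le N_2$. Otherwise it is $\mathbf P$ with $M_1=M_2=M$.*

*Proof.* The converses are in Section IV and achievability is in Section V. ∎

The converses remain valid if each receiver also learns its past outgoing channels. That knowledge therefore does not increase the DoF.

### B. Comparison with Delayed CSIT

By [7, Theorem 2], the DoF region $\mathbf D^{\rm d}$ of the IC with delayed CSIT and no cooperation is given by $0\le d_i\le M_i$ and

$$\frac{d_1}{\max(m_1,N_2)}+\frac{d_2}{N_2}\le1,\qquad \frac{d_1}{N_1}+\frac{d_2}{\max(m_2,N_1)}\le1, \tag{1}$$

$$d_1+\frac{N_1+2N_2-M_2}{N_2}\,d_2\le N\qquad\text{if }M_2<N_2. \tag{2}$$

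In [7], the bound (2) is imposed under a narrower condition. Section VI-A checks that it is redundant otherwise. For the BC with $M>N_2$, the delayed-CSIT region is the same set with $M_1=M_2=M$ [6].

**Corollary 1.** *For the IC, and for the BC with $M>N_2$, we have $\mathbf D\subseteq\mathbf D^{\rm d}$. Equality holds if $L_1\ge N_2$ and $L_2\ge N_1$. When $\min(M_1,M_2)>N_1$, equality holds only in that case.*

*Proof.* See Section VI-A. ∎

When $L_i=N_i$, the condition for equality reads $N_1=N_2$, which is the case solved in [1].

### C. Explicit Regions when $L_i=N_i$

**Corollary 2.** *Let $L_1=N_1$ and $L_2=N_2$. If $M_1\le N_2$, the DoF region of the IC is $\mathbf D^{\rm d}$. If $M_1>N_2$, it is $\mathbf D^{\rm d}$ intersected with the following bounds, where $\delta=2N_2+M_2-N_1$.*

*(a) If $M_2\ge N_2$ and $N_1\ge2N_2$:*

$$d_1+\frac{N_1-N_2}{N_2}\,d_2\le N_1. \tag{3}$$

*(b) If $N_1<2N_2$ and $\min(M_1,M_2)>N_1$:*

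$$d_1+d_2\le N_1+\frac{(2N_2-N_1)(m_1-N_1)(m_2-N_1)}{(m_1-N_1+N_2)(m_2-N_1)+N_2(m_1-N_2)}. \tag{4}$$

*(c) If $M_2<N_2$ and $\delta\le0$:*

$$d_1+\frac{N_1-M_2}{N_2}\,d_2\le N_1. \tag{5}$$

*(d) If $M_2<N_2$ and $0<\delta<N_2$:*

$$\frac{d_1+d_2-N_2}{m_1-N_2}+\frac{d_1+2d_2-N_1}{\delta}\le1,\qquad d_1+2d_2\le N_1+\frac\delta2,\qquad d_1+\frac{N_1-2N_2+M_2}{M_2}\,d_2\le N_1. \tag{6}$$

*In all remaining cases there is no further bound. The region of the BC with $M>N_2$ is obtained by setting $M_1=M_2=M$.*

*Proof.* See Section VI-B. ∎

**Remark 1 (Sum-DoF of the BC).** Let $M\ge N$. The largest sum in $\mathbf D^{\rm d}$ is $N_1+N_2^3/(N_1^2+N_1N_2+N_2^2)$. The bounds (3) and (4) limit the sum to $N_1+N_2(2N_2-N_1)^+/(N_1+2N_2)$. The second value is at most the first, with equality only if $N_1=N_2$. This gives the formula in the Introduction.

**Remark 2 (On Theorem 6 of [1]).** That theorem concerns ICs with $M_1>N_1>N_2\ge2M_2$ and $M_1+M_2=N$. It asserts that the region is $\{d_2\le M_2,\ s\le N_1\}$, whose nontrivial corner is $(N_1-M_2,M_2)$. The scheme given there sends $M_1$ symbols to R1 every two slots, which matches this corner only when $N_1=N_2+M_2$.

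The assertion is in fact true if and only if $N_1+M_2\le2N_2$, that is, $\delta\ge2M_2$. In that case the corner satisfies Definition 1 with $(\sigma_1,\sigma_2)=(\frac12,0)$. Otherwise it violates (5) or the second bound in (6). For instance, when $(M_1,M_2,N_1,N_2)=(5,1,4,2)$, every achievable pair has $d_1+2d_2\le\frac92$, so $(3,1)$ is not achievable.

## IV. Proofs of the Outer-Bounds

### A. Two Entropy Comparisons

The first lemma says that an additional input, however it depends on the original one, cannot appreciably reduce the entropy at a receiver whose channel is unknown to the senders.

**Lemma 1.** *Let $(X,X')$ be a random vector with finite second moment, with $X\in\mathbb C^q$. Let $H$, $G$ and $Z$ have $k$ rows and i.i.d. $\mathcal{CN}(0,1)$ entries, independent of $(X,X')$. For every $\epsilon>0$ there is a constant $c=c(k,q,\epsilon)$ such that*

$$h(HX+Z\mid H)\le(1+\epsilon)\,h(HX+GX'+Z\mid H,G)+c .$$

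*Proof.* Put $V=(X,X')$ and $A=[H\ G]$, and let $\hat V=(\hat X,\hat X')$ be an independent copy of $V$. Define

$$\Phi=-\mathbb E_X\log\mathbb E_{\hat X}\big(2+\|X-\hat X\|^2\big)^{-k}.$$

Given $A$, the density of $AV+Z$ at $y$ is $\pi^{-k}\,\mathbb E_{\hat V}e^{-\|y-A\hat V\|^2}$. For a fixed vector $w$, we have $Aw+Z\sim\mathcal{CN}(0,(1+\|w\|^2)I)$, so $\mathbb E\,e^{-\|Aw+Z\|^2}=(2+\|w\|^2)^{-k}$. Jensen's inequality applied to the average over $(A,Z)$ gives

$$h(AV+Z\mid A)\ge k\log\pi-\mathbb E_V\log\mathbb E_{\hat V}\big(2+\|V-\hat V\|^2\big)^{-k}\ge\Phi, \tag{7}$$

where the last step uses $\|V-\hat V\|\ge\|X-\hat X\|$.

For the other direction, let $\kappa(y)=\gamma(1+\|y\|^2)^{-k(1+\epsilon)}$, with $\gamma$ chosen so that $\kappa$ is a probability density on $\mathbb C^k$. For each $H$, the function $y\mapsto\mathbb E_{\hat X}\kappa(y-H\hat X)$ is also a density. Nonnegativity of relative entropy therefore gives

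$$h(HX+Z\mid H)\le-\mathbb E\log\mathbb E_{\hat X}\,\kappa\big(H(X-\hat X)+Z\big).$$

With $\Lambda=1+2\|H\|^2+2\|Z\|^2$, we have $1+\|Hw+Z\|^2\le\Lambda(2+\|w\|^2)$. Also, $\mathbb E\,\xi^{1+\epsilon}\ge(\mathbb E\,\xi)^{1+\epsilon}$ for $\xi\ge0$. Hence

$$h(HX+Z\mid H)\le(1+\epsilon)\Phi-\log\gamma+k(1+\epsilon)\,\mathbb E\log\Lambda .$$

Combining this with (7) proves the lemma. ∎

Now fix a code of length $n$. Introduce $N$ fictitious *reference antennas* that hear the transmitters but not the receivers:

$$\tilde Y_k(t)=\tilde h_k(t)X(t)+\tilde Z_k(t),\qquad k=1,\dots,N .$$

Their coefficients and noises are i.i.d. $\mathcal{CN}(0,1)$ and independent of everything else. Let $\mathcal H$ denote all channel coefficients, actual and reference, at all times. For $0\le k\le N$, define

$$F_0(k)=I(\mathcal M_1,\mathcal M_2;\tilde Y_{1:k}^n\mid\mathcal H),\qquad F_i(k)=I(\mathcal M_i;\tilde Y^n_{1:k}\mid\mathcal M_j,\mathcal H).$$

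Since $X^n$ is a function of the messages,

$$F_0(k)=h(\tilde Y^n_{1:k}\mid\mathcal H)-nk\log\pi e,\qquad F_i(k)=h(\tilde Y^n_{1:k}\mid\mathcal M_j,\mathcal H)-nk\log\pi e .$$

The next lemma shows that cooperation cannot reduce the interference at a receiver below its reference value.

**Lemma 2.** *For every $\epsilon>0$ there is a constant $c$, independent of $n$, $P$ and the code, such that*

$$h(Y_i^n\mid\mathcal M_i,\mathcal H)\ge F_j(N_i)-n\epsilon N_i\log\big(\pi e(1+3P)\big)-nc .$$

*Proof.* Write $\tilde Y=\tilde Y_{1:N_i}$. We replace reference outputs by actual outputs one slot at a time. Let

$$T_t=h\big(Y_i(1),\dots,Y_i(t),\tilde Y(t+1),\dots,\tilde Y(n)\mid\mathcal M_i,\mathcal H\big).$$

Then $T_0\ge F_j(N_i)$ and $T_n=h(Y_i^n\mid\mathcal M_i,\mathcal H)$.

Let $\mathcal H(t)$ denote the coefficients at time $t$. Let $C_t$ consist of $\mathcal M_i$, the outputs $Y_i(1),\dots,Y_i(t-1)$ and $\tilde Y(t+1),\dots,\tilde Y(n)$, and all coefficients at times other than $t$. By the chain rule,

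$$T_{t-1}-T_t=h(\tilde Y(t)\mid C_t,\mathcal H(t))-h(Y_i(t)\mid C_t,\mathcal H(t)).$$

The triple $(X(t),X_{Rj}(t),C_t)$ is independent of the coefficients and noises at time $t$. Indeed, the receivers act strictly causally, and the future reference outputs depend only on the messages and on future reference coefficients and noises. This is where the absence of feedback to the transmitters is used.

Lemma 1, applied conditionally on $C_t$, now gives $T_{t-1}-T_t\le\epsilon\,h(Y_i(t))+c$. The power constraints give $\sum_th(Y_i(t))\le nN_i\log(\pi e(1+3P))$. Summing over $t$ completes the proof. ∎

### B. Entropy Profiles

Let $(d_1,d_2)$ be a limit of normalized achievable rate pairs. Choose codes along a sequence $P\to\infty$ whose normalized rates tend to $(d_1,d_2)$ and whose error probabilities tend to zero. The ratios $F_a(k)/(n\log P)$, $a=0,1,2$, are bounded. After passing to a subsequence, they converge to limits $f_a(k)$.

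**Lemma 3.** *The functions $f_0,f_1,f_2$ on $\{0,\dots,N\}$ have the following properties.*

- *(a) Each is concave, vanishes at $0$, and has increments in $[0,1]$.*
- *(b) $f_i(k)=f_i(m_i)$ for $k\ge m_i$.*
- *(c) $f_0\le f_1+f_2$.*
- *(d) $d_i\le f_i(N)$ and $s\le f_0(N)$.*
- *(e) $d_i+f_j(N_i)\le l_j+f_0(N_i-l_j)$.*
- *(f) For the IC, $f_0(k)\le M_2+f_1(k-M_2)$ whenever $M_2\le k\le N$.*

*Proof.* (a) We have

$$F_i(k+1)-F_i(k)=h(\tilde Y_{k+1}^n\mid\tilde Y^n_{1:k},\mathcal M_j,\mathcal H)-n\log\pi e .$$

This lies between $0$ and $n\log(1+2P)$. It is nonincreasing in $k$, because the reference antennas are exchangeable and conditioning reduces entropy. The same argument applies to $F_0$.

(b) Given $\mathcal M_j$, at most $M_i$ input coordinates are unknown. Let $M_i\le k<N$. In each slot, estimate these coordinates by inverting their $M_i\times M_i$ channel $K$ to the first $M_i$ reference antennas. This predicts $\tilde Y_{k+1}(t)$ up to Gaussian noise of variance $1+\|gK^{-1}\|^2$, where $g$ is their channel to antenna $k+1$. Hence

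$$F_i(k+1)-F_i(k)\le n\,\mathbb E\log(1+\|gK^{-1}\|^2),$$

and the expectation is a finite constant.

(c) Since the messages are independent,

$$F_0(k)=I(\mathcal M_2;\tilde Y^n_{1:k}\mid\mathcal H)+F_1(k)\le F_2(k)+F_1(k).$$

(d) Put $\bar Y_i(t)=H_i(t)X(t)+Z_i(t)$. By induction on $t$, all actual outputs are functions of $(\bar Y_1^n,\bar Y_2^n,\mathcal H)$. The pair $(\bar Y_1,\bar Y_2)$ is statistically equivalent to the $N$ reference antennas. Fano's inequality now gives both claims.

(e) Multiply $Y_i(t)$ by a unitary matrix, depending only on $G_{ij}(t)$, so that $N_i-l_j$ of its coordinates do not contain $X_{Rj}(t)$. By unitary invariance, these coordinates are statistically equivalent to $N_i-l_j$ reference antennas. The other $l_j$ coordinates have average power $O(P)$. Thus

$$h(Y_i^n\mid\mathcal H)\le F_0(N_i-l_j)+nl_j\log P+O(n), \tag{8}$$

with a constant independent of $P$. Fano's inequality gives

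$$nR_i\le h(Y_i^n\mid\mathcal H)-h(Y_i^n\mid\mathcal M_i,\mathcal H)+o(n\log P).$$

Apply (8) and Lemma 2, divide by $n\log P$, and let $P\to\infty$ and then $\epsilon\to0$.

(f) Rotate $\tilde Y_{1:k}(t)$ in the same way, using only its channel from T2, so that $k-M_2$ coordinates do not contain $X_2(t)$. These coordinates are equivalent to $k-M_2$ reference antennas that hear $X_1$ alone. In the IC, their entropy is $F_1(k-M_2)+O(n)$. The remaining coordinates contribute at most $nM_2\log P+O(n)$. ∎

### C. Converse Parts of Theorems 1 and 2

For the BC, $F_0(N)$ is at most $n$ times the capacity of a point-to-point channel with $M$ transmit antennas [17]. So Lemma 3(d) gives $s\le M$, which settles the case $M\le N_2$. From now on, consider the IC, or the BC with $M>N_2$.

Parts (a), (b) and (d) give $d_i\le M_i$. Define

$$\sigma_i=f_i(N_j)-f_i(N_j-1)\in[0,1].$$

Parts (e) and (a) give $f_i(N_j)\le N_j-d_j$. By concavity, for $0\le k\le N$,

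$$f_i(k)\le f_i(N_j)+\sigma_i(k-N_j)\le\lambda_i(k):=\bar\sigma_iN_j-d_j+\sigma_ik. \tag{9}$$

*Bound (A$i$).* This is (9) at $k=0$.

*Bound (B$i$).* By (d), (b) and (9),

$$d_i\le f_i(N)=f_i(\max(m_i,N_j))\le\lambda_i(\max(m_i,N_j)).$$

*Bound (C$i$).* By (e), (c) and (9),

$$d_i\le l_j+f_i(N_i-l_j)+\big[f_j(N_i-l_j)-f_j(N_i)\big]\le l_j+\lambda_i(N_i-l_j)-\sigma_jl_j ,$$

which rearranges to (C$i$).

It remains to treat $M_2<N_2$. This occurs only for the IC, so (f) is available.

*Bound (E1).* Let $J=M_2+l_1$. If $J\ge N_2$, then (E1) follows from (A1). Otherwise, (e), (f) and (9) give

$$d_2+f_1(N_2)\le l_1+f_0(N_2-l_1)\le J+f_1(N_2-J)\le J+f_1(N_2)-\sigma_1J .$$

*Bound (E2).* By (d), (f) and (9), we have $s\le f_0(N)\le M_2+\lambda_1(N-M_2)$.

*Bound (E3).* Since $M_2<N_1$, parts (b) and (d) give $d_2\le f_2(N_1)$. So (e) yields $s\le l_2+f_0(N_1-l_2)$. Put $k=N_1-l_2-M_2$. Then (E3) is equivalent to

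$$s\le l_2+M_2+\lambda_1(k).$$

If $k\ge0$, this follows from (f) and (9). If $k<0$, then $\lambda_1(k)\ge\sigma_1k\ge k$ by (A1), and the bound follows from $s\le N_1=l_2+M_2+k$.

Hence $(d_1,d_2)\in\mathbf P$. Since $\mathbf P$ is closed, $\mathbf D\subseteq\mathbf P$. ∎

## V. Proofs of Achievability

Section V-A illustrates the scheme with an example. Sections V-B and V-C give the general proof.

### A. RCIA for the BC with $(M,N_1,N_2)=(5,3,2)$

Let $L_i=N_i$, and ignore noise in this example. The scheme uses seven slots.

In each of the first three slots, the transmitter sends five symbols for R1. To decode them, R1 needs the six values observed by R2. In the fourth slot, the transmitter sends five symbols for R2, which then needs the three values observed by R1.

In each of the last three slots, R2 forwards two of its values, R1 forwards one, and the transmitter sends one fresh symbol. R1 sees three streams and R2 sees two, so both decode everything they hear. The fresh symbols fill the dimension at R1 that R2 cannot reach, and they may belong to either user.

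In total, 23 symbols are delivered in seven slots, which meets (4). For comparison, the sum-DoF is $3$ without cooperation and $65/19$ with delayed CSIT.

### B. The General Scheme

We use the following standard fact [17], [18]. Consider a Rayleigh-fading multiple-access channel (MAC) in which user $a$ has $k_a$ antennas, and the receiver has $r$ antennas and knows the channel. Use independent random Gaussian codebooks. The average error probability vanishes if, for each nonempty set $S$ of users, the sum rate of $S$ is less than

$$I(X_S;Y\mid X_{S^c},H)=\min\Big(\sum_{a\in S}k_a,\ r\Big)\log P+O(1). \tag{10}$$

In particular, for large $P$, the rates $e_a\log P+O(1)$ are decodable if $e_a<k_a$ for all $a$ and $\sum_ae_a<r$.

**Lemma 4.** *Let $\rho\ge0$. Suppose that in each slot the MAC receiver is also given the outputs of $\lfloor\rho\rfloor$ or $\lceil\rho\rceil$ further antennas, rounded to the nearest Gaussian integers, together with their channels. Suppose the pattern of slots is fixed and has average $\rho$. Then the decoding condition holds with $r+\rho$ in place of $r$ in (10). The rounded outputs can be described with $\log P+O(1)$ bits each, with vanishing error probability.*

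*Proof.* Let $y$ be the vector of extra outputs in a slot, $z$ its noise, and $Q$ its rounding. Replacing $y$ by $Q$ lowers the mutual information by

$$h(y\mid Q,Y,X_{S^c},H)-h(y\mid Q,X,H).$$

The first term is at most $0$, because the rounding cells have unit volume. The second entropy equals $h(z)-H(Q\mid X,H)$. Given $(X,H)$, the lattice-valued vector $Q$ has bounded variance, so $H(Q\mid X,H)=O(1)$. The loss is therefore $O(1)$.

For an integer $k$, the function $\min(k,\cdot)$ is linear between consecutive integers. Coding across the two types of slots thus gives (10) with $r+\rho$.

Finally, each entry of $Q$ has variance $O(P)$, and hence entropy at most $\log P+O(1)$. Averaged over the codebooks, $Q$ is i.i.d. over the slots of each type. The lossless source coding theorem gives the last claim. ∎

**Lemma 5.** *Let $\tau_1,\tau_2,\tau_3\ge0$ sum to one, and let $u_1,u_3,v_1,v_2,v_3\ge0$. Put*

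$$r_2=(u_1+v_1-\tau_1N_1)^+,\qquad r_1=v_1+(v_2-\tau_2N_2)^+ .$$

*The pair $(u_1+u_3,\ v_1+v_2+v_3)$ lies in the DoF region of the IC if*

$$u_1\le\tau_1M_1,\qquad v_1\le\tau_1M_2,\qquad u_1+v_1\le\tau_1N,\qquad v_2\le\tau_2m_2, \tag{S1}$$

$$u_3\le\tau_3M_1,\qquad v_3\le\tau_3M_2,\qquad r_1\le\tau_3L_1,\qquad r_2\le\tau_3L_2, \tag{S2}$$

$$u_3+v_3+r_2\le\tau_3N_1,\qquad u_3+v_3+r_1\le\tau_3N_2. \tag{S3}$$

*Proof.* Fix a small $\epsilon>0$. We use $B$ blocks of $n$ slots each, divided into three phases of relative lengths $\tau_1,\tau_2,\tau_3$. A sub-message of *size* $x$ has $(1-2\epsilon)xn\log P$ bits. All codebooks are independent and Gaussian, and a terminal with nothing to send stays silent. Block $b$ proceeds as follows.

*Phase 1.* T1 and T2 send sub-messages of sizes $u_1$ and $v_1$, and the receivers are silent. R2 rounds $(1-\epsilon)r_2n$ of its scalar outputs, spread evenly over the slots. It has enough outputs, since $r_2\le\tau_1N_2$ by (S1).

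*Phase 2.* T2 alone sends a sub-message of size $v_2$. R1 rounds $(1-\epsilon)(v_2-\tau_2N_2)^+n$ of its scalar outputs, again spread evenly. It has enough outputs, since $v_2\le\tau_2N$.

*Phase 3.* T1 and T2 send sub-messages of sizes $u_3$ and $v_3$. At the same time, R2 sends the description of its rounded outputs. R1 sends the description of its own rounded outputs, together with T2's Phase 1 sub-message from block $b-1$, which it has already decoded. By Lemma 4, R$i$ sends at most $n[(1-\epsilon)r_i\log P+O(1)]$ bits.

In Phase 3, each receiver sees a three-user MAC formed by T1, T2 and the other receiver. By (S2), (S3) and (10), it decodes all three messages when $P$ is large.

R1 then holds R2's rounded outputs from Phase 1. By Lemma 4, it decodes both Phase 1 sub-messages. The individual constraints hold by (S1), and the sum constraint holds because $u_1+v_1\le\tau_1N_1+r_2$. In the same way, R2 decodes the Phase 2 sub-message from its own outputs and R1's rounded outputs.

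R2 obtains T2's Phase 1 sub-message from R1 in the next block. One extra block delivers the last of these. No step requires a receiver to know its outgoing link.

A union bound over the finitely many coding steps shows that the error probability vanishes as $n\to\infty$. The scheme achieves the stated pair multiplied by $(1-2\epsilon)B/(B+1)$. Let $\epsilon\to0$ and $B\to\infty$. ∎

### C. Choice of the Parameters

Let $(d_1,d_2)\in\mathbf P$, with $\sigma_1,\sigma_2$ as in Definition 1. We verify (S1)–(S3) in three cases. Parameters that are not mentioned are zero.

**Case 1: $s\le N_2$.** Take $\tau_3=1$, $u_3=d_1$ and $v_3=d_2$. All conditions hold.

**Case 2: $N_2<s\le N_1$.** By (B1), $m_1>N_2$. Take $\tau_1=\sigma_1$, $\tau_3=\bar\sigma_1$, and

$$u_3=\tau_3N_2-d_2,\qquad u_1=s-\tau_3N_2,\qquad v_3=\min(d_2,\tau_3M_2),\qquad v_1=d_2-v_3 .$$

These are nonnegative by (A1) and $s>N_2$. They satisfy $u_1+u_3=d_1$ and $v_1+v_3=d_2$, and we have $r_1=v_1$.

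The bound (B1) gives $u_1\le\tau_1m_1$, and $d_2\le M_2$ gives $v_1\le\tau_1M_2$. Also, $u_3\le\tau_3N_2\le\tau_3M_1$ and $v_3\le\tau_3M_2$. The three remaining conditions in (S1) and (S2) follow from

$$u_1+v_1\le\tau_1N,\qquad u_1+v_1\le\tau_1N_1+\tau_3l_2,\qquad v_1\le\tau_3l_1. \tag{11}$$

If $v_1=0$, the first inequality in (11) follows from $u_1\le\tau_1m_1$, the second follows from (C1), and the third is trivial. If $v_1>0$, then $\tau_3M_2<d_2\le\tau_3N_2$, so $M_2<N_2$. In that case

$$v_1=d_2-\tau_3M_2,\qquad u_1+v_1=s+d_2-\tau_3(N_2+M_2),$$

and the inequalities in (11) are exactly (E2), (E3) and (E1).

For (S3), note that $u_3+v_3+r_1=\tau_3N_2$. If $r_2=0$, then $u_3+v_3\le\tau_3N_2\le\tau_3N_1$. If $r_2>0$, then $u_3+v_3+r_2=s-\tau_1N_1\le\tau_3N_1$.

**Case 3: $s>N_1$.** By (B1) and (B2), $m_1,m_2>N_1$, so (E1)–(E3) are absent. Moreover $N_2+l_2>N_1$, since otherwise (C1) would give $s\le N_1$. Hence the right sides of (A1), (A2), (C1) and (C2) are all nonincreasing in $\sigma_1$ and $\sigma_2$. We may therefore decrease $\sigma_1$ and $\sigma_2$ until (B1) and (B2) hold with equality:

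$$s=\bar\sigma_1N_2+\sigma_1m_1=\bar\sigma_2N_1+\sigma_2m_2. \tag{12}$$

Take $\tau_1=\sigma_1$, $\tau_2=\sigma_2$, $\tau_3=1-\sigma_1-\sigma_2$, and

$$u_1=\sigma_1m_1,\qquad v_2=\sigma_2m_2,\qquad u_3=d_1-u_1,\qquad v_3=d_2-v_2 .$$

Then (S1) holds. By (12), $u_3=\bar\sigma_1N_2-d_2$ and $v_3=\bar\sigma_2N_1-d_1$, and these are nonnegative by (A1) and (A2). We have $r_2=\sigma_1(m_1-N_1)$ and $r_1=\sigma_2(m_2-N_2)$, so (12) gives

$$u_3+v_3+r_2=\tau_3N_1,\qquad u_3+v_3+r_1=\tau_3N_2 .$$

This proves (S3). It also shows that $\tau_3\ge0$ and that $u_3,v_3\le\tau_3N_2\le\tau_3\min(M_1,M_2)$. Finally, (12) and (C$i$) give

$$r_j=s-\bar\sigma_iN_j-\sigma_iN_i\le\tau_3l_j ,$$

which completes (S2). Theorem 1 is proved.

For the BC with $M\le N_2$, time sharing achieves $s\le M$. For $M>N_2$, use the parameters above with $M_1=M_2=M$. Then $v_1=0$ in every case, so Phases 1 and 2 each involve a single codeword. In Phase 3, the transmitter encodes its two sub-messages into one codeword. This is possible because $u_3+v_3\le\tau_3N_2\le\tau_3M$. Theorem 2 is proved. ∎

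## VI. Proofs of the Corollaries

Put $\sigma_1^*=1-d_2/N_2$ and $\sigma_2^*=1-d_1/N_1$. Then (A$i$) says that $\sigma_i\le\sigma_i^*$.

### A. Proof of Corollary 1

We first check the form of (2). For $M_2<N_2$, the paper [7] imposes (2) only when $M_1>N-M_2$ and $M_2(N_1-M_2)>N_2(N_2-M_2)$. Write (2) as

$$d_1+\frac{N-M_2}{N_2}\,d_2+d_2\le N .$$

If the first condition fails, this follows from the first bound in (1) and $d_2\le M_2$. If the second fails, then $\frac{N-M_2}{N_2}d_2\le N_2$, and it follows from $s\le N_1$, which is the second bound in (1). So (2) is redundant in those cases.

The right sides of (B1), (B2) and (E2) are nondecreasing in $\sigma_1$ and $\sigma_2$. At $\sigma_i=\sigma_i^*$, these three bounds become (1) and (2). Hence $\mathbf D\subseteq\mathbf D^{\rm d}$.

Now let $l_1=N_2$ and $l_2=N_1$, and take a point of $\mathbf D^{\rm d}$ with $\sigma_i=\sigma_i^*$. The right side of each (C$i$) equals $\bar\sigma_1N_2+\bar\sigma_2N_1=s$. If $M_2<N_2$, then (E1) follows from (A1), and (E3) follows from (A1) and $s\le N_1$. So $\mathbf D=\mathbf D^{\rm d}$.

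Finally, let $\min(M_1,M_2)>N_1$. Consider the corner of $\mathbf D^{\rm d}$ where both bounds in (1) are tight. If it lies in $\mathbf P$, then (A$i$) and (B$i$) force $\sigma_i=\sigma_i^*$. It follows that

$$\tau:=1-\sigma_1-\sigma_2=\frac{d_1}{N_1}+\frac{d_2}{N_2}-1>0,\qquad s=\bar\sigma_iN_j+\sigma_iN_i+\tau N_i .$$

Thus (C$i$) requires $l_j\ge N_i$ for $i=1,2$. ∎

### B. Proof of Corollary 2

Here $l_1=l_2=N_2$. Hence (C2) follows from (A1) and (A2), and (E1) follows from (A1). The bound (C1) becomes

$$s\le2N_2+\sigma_1(N_1-2N_2)-\sigma_2N_2. \tag{13}$$

Fix $(d_1,d_2)\in\mathbf D^{\rm d}$. If $M_1\le N_2$, then $s\le N_2$ and the point is achievable by Case 1. So let $M_1>N_2$.

*Points with $s>N_1$.* By (1), these exist only if $m_1,m_2>N_1$. If $N_1\ge2N_2$, they violate both (13) and (3). If $N_1<2N_2$, the argument of Case 3 shows that it suffices to test

$$\sigma_1=\frac{s-N_2}{m_1-N_2},\qquad\sigma_2=\frac{s-N_1}{m_2-N_1}.$$

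For these values, (A1) and (A2) are equivalent to (1), and (13) rearranges to (4).

*Points with $s\le N_1$.* These satisfy (4) whenever it applies, and we may take $\sigma_2=0$. It remains to decide whether some $\sigma=\sigma_1\in[0,\sigma_1^*]$ satisfies

$$(m_1-N_2)\sigma\ge s-N_2, \tag{14}$$

$$(N_1-2N_2)\sigma\ge s-2N_2, \tag{15}$$

and, if $M_2<N_2$,

$$(N_1-M_2)\sigma\ge s+d_2-N_2-M_2, \tag{16}$$

$$\delta\sigma\le N_1+\delta-s-d_2. \tag{17}$$

The conditions (14) and (16) are lower bounds on $\sigma$, and they hold at $\sigma_1^*$ by (1) and (2). If $N_1\le2N_2$, then (15) holds for every $\sigma\le1$. If $N_1>2N_2$, then (15) is a lower bound, and it holds at $\sigma_1^*$ exactly when (3) holds. This settles the case $M_2\ge N_2$.

Let $M_2<N_2$. There are three possibilities.

- If $\delta\ge N_2$, then $N_1<2N_2$, and (17) holds at $\sigma_1^*$ because $s\le N_1$. No further bound arises.
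- If $\delta\le0$, the best choice is again $\sigma_1^*$. There (17) becomes (5), which implies (3).
- If $0<\delta<N_2$, then (17) is a second upper bound on $\sigma$. Comparing it with (14) and with (16) gives the first two bounds in (6), and the second of these ensures that (17) holds at $\sigma=0$. If $N_1>2N_2$, comparing (17) with (15) gives the third bound in (6), which implies (3). If $N_1\le2N_2$, that third bound follows from $s\le N_1$.

This covers all cases. ∎

## VII. Conclusion

The DoF regions of the two-user MIMO BC and IC with full-duplex receiver cooperation and no CSIT have been determined for all numbers of antennas, which answers the question left open in [1]. With sufficiently many transmit antennas at the receivers, cooperation is worth exactly as much as delayed CSIT. Any shortfall is caused by the limited rank of the cooperative links, and the bounds (C1), (C2), (E1) and (E3) measure it exactly. Networks with more than two users, and fading laws other than i.i.d. Rayleigh, are not treated here.
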